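# Response-aware equilibria with unequal budgets: the optimal approximation factor up to a constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhury, Garg, Huang and Sharma proved that a pricing game with non-rivalrous goods and a continuous allocation rule has a $(b_{\rm avg}/b_{\min})$-approximate Response-Aware Rational Equilibrium (RARE). They asked whether an exact RARE always exists. We determine the best possible factor, within a factor of 4, for every budget vector. It is $\Theta(1/(1-H))$, where $H$ is the Hoover inequality index of the budgets. Our guarantee is never worse than $b_{\rm avg}/b_{\min}$, can be better by an unbounded factor, and is at most $4n$ for $n$ buyers. The lower bound answers their question negatively: for every vector of budgets that are not all equal, some market with smooth, strictly concave utilities has no exact RARE.

## 1. Introduction

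### 1.1 Model

We use the model of [1]. There are $m\ge2$ sellers, each with one divisible non-rivalrous good, and $n$ buyers with budgets $b_1\ge\dots\ge b_n>0$. Buyer $i$ has a continuous, strictly increasing utility $u_i$ on $[0,1]^m$ with $u_i(0)=0$.

At prices $p\in\mathbb R^m_{\ge0}$, an *allocation rule* gives each buyer a bundle $x_i(p)\in[0,1]^m$ that maximizes $u_i$ subject to $p\cdot x\le b_i$. Seller $j$ earns $R_j(p)=p_j\sum_i x_{ij}(p)$. For strictly concave utilities the rule is unique and continuous [1, Theorem 2].

Let $\kappa\ge1$. Prices $p$ form a **$\kappa$-RARE** if, for every seller $j$ and every deviation $z\ge0$, there are prices $q$ with $q_j=z$ such that
$$R_j(q)\le\kappa R_j(p)\qquad\text{and}\qquad R_k(q)\ge R_k(z,p_{-j})\quad\text{for all }k\ne j.$$
A response satisfying the second condition is *individually rational* (IR). An *exact* RARE is a 1-RARE.

Write $B=\sum_i b_i$, $b_{\rm avg}=B/n$, $b_{\min}=b_n$, and $F(y)=\sum_i\min\{b_i,y\}$.

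### 1.2 Previous results

Nash equilibria need not exist in these markets, even within a factor of 1.363 [2]. Chaudhury, Garg, Huang and Sharma [1] introduced RARE and proved exact existence for rivalrous goods under continuous allocation rules. For non-rivalrous goods, their main theorem gives a $(b_{\rm avg}/b_{\min})$-RARE with total revenue $nb_{\min}$.

To our knowledge this is the best previous guarantee, and no lower bound was known. The first open question in [1] is whether an exact RARE always exists when budgets are unequal.

### 1.3 New results

For $c\ge1$ define
$$\tau_c=\min_{1\le h\le n}\ \max\Big\{\frac{cn}{h},\ \frac{B}{F(b_h)}\Big\},\qquad \tau=\tau_1,\qquad \bar\kappa=\tau_{\min\{4,\tau\}}.$$
These numbers depend only on the budgets. Taking $h=1$ and $h=n$ shows that $\tau\le\min\{n,\,b_{\rm avg}/b_{\min}\}$. Using $\tau_c\le c\tau$, and taking $h=n$ again, we get
$$\bar\kappa\le\min\{\,b_{\rm avg}/b_{\min},\ 4\tau,\ \tau^2,\ 4n\,\}.$$

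**Theorem 1 (existence).** Every market with a continuous allocation rule has a $\bar\kappa$-RARE with total revenue $B/\bar\kappa\ge nb_{\min}$.

**Theorem 2 (non-existence).** For every budget vector and every $\kappa$ with $1\le\kappa<\tau$, some market with these budgets has no $\kappa$-RARE. Its utilities are smooth and strictly concave, so its allocation rule is unique and continuous.

Let $\kappa^*(b)$ be the infimum of all $\kappa\ge 1$ such that every market with budgets $b$ and a continuous rule has a $\kappa$-RARE. Let $H=\sum_i|b_i-b_{\rm avg}|/(2B)$ be the Hoover index.

**Corollary 3.**

- (a) $\tau\le\kappa^*(b)\le\min\{4\tau,\tau^2\}$.
- (b) $1/(1-H)\le\kappa^*(b)\le5/(1-H)$.
- (c) A budget vector guarantees an exact RARE if and only if all budgets are equal.
- (d) If at most $nb_{\min}/b_{\rm avg}$ budgets exceed $b_{\min}$, then $\kappa^*(b)=b_{\rm avg}/b_{\min}$.
- (e) For $n$ buyers, $n\le\sup_b\kappa^*(b)\le4n$.

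The following examples are verified in Section 5.

| Budgets | Factor in [1] | Our factor $\bar\kappa$ |
|---|---|---|
| $(1,\dots,1,\eta)$ | unbounded as $\eta\to0$ | at most $(n/(n-1))^2$ |
| $(n,n-1,\dots,1)$ | $(n+1)/2$ | at most $4$ |
| $(1,\frac12,\dots,\frac1n)$ | $(1+o(1))\ln n$ | $(1+o(1))\frac{\ln n}{\ln\ln n}$, asymptotically optimal |

Section 5 also extends Theorem 1 to concave utilities, including linear ones, and shows that two sellers always have an exact RARE under a continuous rule.

We borrow from [1] the outer application of the KKM lemma and the security lemma (Lemma 5 below). The proof in [1] uses only prices at which every buyer can afford all goods, which is why $b_{\min}$ appears in its bound. We instead apply KKM to divisions of the total budget and choose the prices afterwards. The main new step is Proposition 7.

## 2. Preliminaries

For a vector $v$, write $v(S)=\sum_{j\in S}v_j$ and $|v|=v([m])$. Write $R_S(p)=\sum_{j\in S}R_j(p)$.

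Buyer $i$ buys everything if $|p|\le b_i$, and otherwise spends exactly $b_i$. Hence
$$R_{[m]}(p)=F(|p|),\qquad R_S(p)\le F(p(S))\le n\,p(S),\tag{1}$$
$$|p|\le b_h\ \Longrightarrow\ R_j(p)\ge hp_j\quad\text{for all }j.\tag{2}$$
Separating the $h-1$ richest buyers from the rest gives
$$F(y)\le F(b_h)+(h-1)y.\tag{3}$$

The first lemma generalizes the overpricing lemma of [1].

**Lemma 4 (separation).** Fix $\varepsilon>0$. For every $P\ge0$ there is $P^+>P$ with the following property. If $q_k\le P$ for $k\in U$ and $q_k\ge P^+$ for $k\notin U$, then each buyer $i$ spends at least $\min\{b_i,q(U)\}-\varepsilon/n$ on $U$. In particular, $R_U(q)\ge F(q(U))-\varepsilon$.

*Proof.* Suppose not. Then for some fixed $i$ and $U$ there are counterexamples $q^t$ whose prices outside $U$ tend to infinity. Pass to a subsequence on which the prices in $U$ converge to $q^*$ and buyer $i$'s bundles $x^t$ converge to $x$.

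Then $x$ vanishes outside $U$, and $\sum_{k\in U}q^*_kx_k<\min\{b_i,q^*(U)\}$. So $x_k<1$ for some $k\in U$. Increasing $x_k$ slightly gives a bundle that is affordable at $q^t$ for all large $t$. Its utility exceeds $u_i(x)=\lim u_i(x^t)$, which contradicts the optimality of $x^t$. ∎

**Lemma 5 (security, after [1]).** There is $\sigma>0$ such that, for every seller $j$, $R_j(q)>\sigma/2$ whenever $q_j=\sigma$.

*Proof.* Otherwise, for some $j$, there are prices $q^t$ with $0<q^t_j\to0$ at which buyer 1's bundle $x^t$ has $x^t_j\le1/2$. We may assume $x^t\to x$. The bundles $(1-q_j^t/(2b_1))x^t+e_j/2$ are affordable and converge to $x+e_j/2$. For large $t$ they are strictly better than $x^t$, a contradiction. ∎

**Lemma 6.** Let $g$ be a continuous map from a box $\prod_{k=1}^d[0,a_k]$ to $\mathbb R^d$. Then $g$ has a *rest point*: a point $x$ at which $g_k(x)>0$ implies $x_k=a_k$, and $g_k(x)<0$ implies $x_k=0$.

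*Proof.* Apply Brouwer's theorem to the projection of $x+g(x)$ onto the box. ∎

We will often use the following consequence. Suppose the $g_k$ in some block of coordinates sum to zero at a rest point. Then either they all vanish, or the block contains both a coordinate with $g_k>0$ and $x_k=a_k$ and a coordinate with $g_l<0$ and $x_l=0$.

## 3. Proof of Theorem 1

Let $\alpha=\max\{1/4,1/\tau\}$, so that $\bar\kappa=\tau_{1/\alpha}$. Put
$$\rho=\min\{\sigma/2,\ B/(2m)\},\qquad\varepsilon=\rho/200,\qquad\Delta=\{r\in\mathbb R^m:\ |r|=B,\ r_j\ge\rho\text{ for all }j\}.$$
Using Lemma 4 with this $\varepsilon$, define
$$Z=P_0=\max\{\sigma,b_1^+\},\qquad P_{s+1}=P_s^+,\qquad\Lambda=\max\{P_m,\ B(B+mP_m)/\varepsilon\}.$$

**Gap property.** Suppose $q$ has a price at most $P_1$ and a price at least $P_m$. At most $m-2$ prices lie strictly between these values, so some interval $(P_s,P_{s+1})$ with $1\le s<m$ contains no price. Let $U=\{k:q_k\le P_s\}$. This set contains every seller priced at most $P_1$ and no seller priced at least $P_m$. By Lemma 4,
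$$R_U(q)\ge F(q(U))-\varepsilon.\tag{4}$$

For $r\in\Delta$, an **$r$-answer to $(j,z)$** is a vector $q\in[0,2\Lambda]^m$ such that
$$q_j=z,\qquad R_j(q)\le r_j,\qquad R_k(q)\ge\alpha r_k\quad\text{for all }k\neq j.$$

### 3.1 Some seller can always be answered

**Proposition 7.** Let $r\in\Delta$ and $z\in[0,Z]^m$ satisfy $F(z_j)>r_j$ for all $j$. Then $(j,z_j)$ has an $r$-answer for some $j$.

We first prove a combinatorial dichotomy. Put
$$w=\tfrac4{15}\,r,\qquad n_j=\lceil w_j/z_j\rceil,\qquad\varphi_j=F(b_{n_j}).$$
Here $1\le n_j\le n$, because $nz_j\ge F(z_j)>w_j>0$. The integer $n_j$ is the number of full sales that seller $j$ needs in order to earn $w_j$ at price $z_j$.

**Lemma 8.** At least one of the following holds.

- (I) Some nonempty $W\subseteq[m]$ satisfies $w(W)\le\min_{j\in W}\varphi_j$ and $F(z(W))\le r(W)$.
- (II) Every $U\subseteq[m]$ satisfies $F(z(U))\ge w(U)$.

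*Proof.* Assume that (I) fails. Order the sellers so that $w_j/z_j$ is nonincreasing. Then $\varphi_j$ is nondecreasing.

If $W$ has largest element $j$, then (3) gives
$$F(z(W))\le\varphi_j+(w_j/z_j)\,z(W)\le\varphi_j+w(W).$$
Since $r=\frac{15}4w$, it follows that
$$F(z(W))>r(W)\ \Longrightarrow\ \varphi_j>\tfrac{11}4\,w(W).\tag{5}$$
In particular, $\varphi_j>\frac{11}4w_j$ for every $j$.

Let $s_j=w_1+\dots+w_j$, with $s_0=0$. We show by induction that $s_j\le\varphi_j$. Let $a\le j$ be the least index with $v:=w_a+\dots+w_j\le\varphi_a$. Such an index exists, since $a=j$ qualifies. If $a=1$, then $s_j\le\varphi_1\le\varphi_j$.

Suppose $a>1$. Since (I) fails for $\{a,\dots,j\}$, (5) gives $\varphi_j>\frac{11}4v$. The minimality of $a$ and the induction hypothesis give
$$w_{a-1}+v>\varphi_{a-1}\ge\max\{s_{a-1},\ \tfrac{11}4w_{a-1}\}.$$
So $s_{a-2}<v$ and $w_{a-1}<\frac47v$. Hence $s_j<\frac{18}7v<\varphi_j$.

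We now prove (II) by induction on the size of $U$; the empty set is trivial. Let $j=\max U$. If $z(U)\ge b_{n_j}$, then $F(z(U))\ge\varphi_j\ge s_j\ge w(U)$. Otherwise $F$ has slope at least $n_j$ on $[0,z(U)]$, so
$$F(z(U))\ge F(z(U\setminus\{j\}))+n_jz_j\ge w(U).\qquad∎$$

*Proof of Proposition 7.* We use the following construction twice. For a nonempty set $W$, take variables $x_k\in[0,z_k]$ for $k\in W$, and put
$$q_k=x_k+\min_{l\in W}(z_l-x_l),\qquad\lambda=\frac{R_W(q)}{r(W)},\qquad g_k=\lambda r_k-R_k(q).\tag{6}$$
The prices outside $W$ will be specified separately. We always have $q_k\le z_k$ on $W$, with equality for some $j\in W$.

The $g_k$ sum to zero over $W$, and we claim that they all vanish at a rest point. If not, some $x_l=z_l$, so $q=x$ on $W$. Some $k\in W$ also has $g_k<0$ and $q_k=x_k=0$. But then $R_k(q)=0$, which gives $g_k\ge0$, a contradiction. Thus, at a rest point,
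$$R_k(q)=\lambda r_k\ \text{ for all }k\in W,\qquad q_j=z_j\ \text{ for some }j\in W.\tag{7}$$

**Case 0: $\alpha=1/\tau$.** Use (6) with $W=[m]$. At a rest point, $\lambda=F(|q|)/B\le1$. Choose $h$ attaining the minimum in $\tau$, so that $h/n\ge\alpha$ and $F(b_h)/B\ge\alpha$.

If $|q|\ge b_h$, then $\lambda\ge\alpha$. Otherwise (2) gives $\lambda r_j\ge hz_j>(h/n)r_j$, so again $\lambda\ge\alpha$. Hence $q$ is an $r$-answer to $(j,z_j)$.

In the remaining cases $\alpha=1/4$. We will use the slack
$$w_k-r_k/4=r_k/60>2\varepsilon.\tag{8}$$

**Case I: alternative (I) holds.** Use (6) on $W$. For $k\in O=[m]\setminus W$, take variables $x_k\in[0,\Lambda]$ and put
$$q_k=P_1+x_k-\min_{l\in O}x_l,\qquad g_k=R_k(q)-r_k\,\frac{R_O(q)}{r(O)}.$$
Take a rest point of the combined system. Then (7) holds. Also $\lambda\le1$, because $R_W(q)\le F(z(W))\le r(W)$.

Suppose $O\ne\emptyset$. Since $P_1>b_1$, the total revenue is $B$, and so $R_O(q)\ge r(O)$. If $g$ does not vanish on $O$, then some $l\in O$ has $q_l=P_1$, and some $k\in O$ has $q_k\ge\Lambda$ and $R_k(q)>r_k>\varepsilon$. The set $U$ in (4) contains $l$ but not $k$, and it earns at least $B-\varepsilon$. This is impossible. So $g$ vanishes on $O$, and $R_k(q)\ge r_k$ for all $k\in O$.

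It remains to show that $\lambda\ge1/4$. Prices in $W$ are at most $P_0$ and prices in $O$ are at least $P_1$, so Lemma 4 applies to $W$. Let $j$ be as in (7).

- If $q(W)\ge b_{n_j}$, then $R_W(q)\ge\varphi_j-\varepsilon\ge w(W)-\varepsilon\ge r(W)/4$.
- Otherwise each of the $n_j$ richest buyers spends at least $q(W)-\varepsilon/n$ on $W$, and hence at least $z_j-\varepsilon/n$ on good $j$. So $R_j(q)\ge n_jz_j-\varepsilon\ge w_j-\varepsilon\ge r_j/4$.

Either way $\lambda\ge1/4$, and $q$ is an $r$-answer to $(j,z_j)$.

**Case II: alternative (II) holds.** For $x\in[0,\Lambda]^m$, put $d_k=x_k-\min_lx_l$ and $q=z+d$. By (II), $F(|q|)\ge|w|>B/4$. Define
$$t_k=\frac{r_k}4+\Big(F(|q|)-\frac B4\Big)\frac{r_k/4+d_k}{B/4+|d|},\qquad g_k=R_k(q)-t_k.$$
The $g_k$ sum to zero. Take a rest point, and suppose that $g\ne0$.

Some coordinate of $x$ equals $0$, so $d=x$ and some price is at most $Z$. Every seller with $g_k>0$ has $d_k=\Lambda$, and there is at least one such seller. The gap property therefore gives a nonempty set $U$ on which $g_k\le0$ and $d_k\le P_m$. By (4) and (II),
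$$w(U)-\varepsilon\le R_U(q)\le t(U)\le\frac{r(U)}4+\frac{B(B+mP_m)}{\Lambda}\le\frac{r(U)}4+\varepsilon.$$
This contradicts (8).

So $g=0$, and $R_k(q)=t_k\ge r_k/4$ for all $k$. Choose $j$ with $d_j=0$. Then $q_j=z_j$ and $R_j(q)=r_jF(|q|)/B\le r_j$. Hence $q$ is an $r$-answer to $(j,z_j)$. ∎

### 3.2 One division that answers every seller

**Proposition 9.** There is $r\in\Delta$ such that every pair $(j,z)$ with $F(z)>r_j$ has an $r$-answer.

*Proof.* Let $C_j$ be the set of $r\in\Delta$ for which every $z\in[0,Z]$ with $F(z)>r_j$ admits an $r$-answer to $(j,z)$.

Each $C_j$ is closed. Indeed, let $r^t\in C_j$ converge to $r$, and let $z\in[0,Z]$ satisfy $F(z)>r_j$. For large $t$ there is an $r^t$-answer to $(j,z)$. These answers lie in a compact box, and by continuity any limit point is an $r$-answer.

The sets $C_j$ cover $\Delta$. Otherwise, for some $r$, we could choose an unanswered deviation $z_j$ for each seller, contrary to Proposition 7.

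If $r_j=\rho$, then $r\notin C_j$. Indeed, by Lemma 5 the price $\sigma$ always earns seller $j$ more than $\rho$. So $F(\sigma)>r_j$, and $(j,\sigma)$ has no $r$-answer.

Thus every point of the simplex $\Delta$ lies in some closed set $C_j$ for which its $j$th barycentric coordinate is positive. This is the hypothesis of the KKM lemma [3], which gives a point $r\in\bigcap_jC_j$.

It remains to treat $z>Z$. Fix $q_j=z$, and take a rest point of $g_k=r_k-R_k(q)$ over $q_k\in[0,b_1]$ for $k\neq j$. A zero price earns nothing, so $R_k(q)\le r_k$ for all $k\ne j$.

Suppose one of these inequalities is strict. That seller has price $b_1$, so by Lemma 4 the responders together earn at least $B-\varepsilon\ge B-r_j$. This is a contradiction. Hence $R_k(q)=r_k$ for all $k\neq j$, and therefore $R_j(q)\le r_j$. ∎

### 3.3 The equilibrium prices

Take $r$ from Proposition 9. Choose $h$ attaining the minimum in $\bar\kappa$, so that
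$$\bar\kappa\ge\frac n{\alpha h}\qquad\text{and}\qquad\frac B{\bar\kappa}\le F(b_h).$$
Choose $\beta\in(0,b_h]$ with $F(\beta)=B/\bar\kappa$.

For $x\in[0,\beta]^m$, put
$$\hat x_k=x_k+\beta-\max_lx_l,\qquad p=\beta\hat x/|\hat x|,\qquad g=r/\bar\kappa-R(p).$$
The $g_k$ sum to zero. If $g\ne0$ at a rest point, then $\hat x=x$, and a seller with $g_k<0$ has price zero, which is impossible. So we obtain prices $p$ with $|p|=\beta$ and $R(p)=r/\bar\kappa$.

Suppose seller $j$ deviates to $z$. If $F(z)\le r_j=\bar\kappa R_j(p)$, the other sellers keep their prices. Otherwise they play an $r$-answer $q$, which holds seller $j$ to at most $r_j$. This response is IR, because (1) and (2) give, for every $k\ne j$,
$$R_k(z,p_{-j})\le np_k\le\frac nhR_k(p)=\frac{n}{h\bar\kappa}\,r_k\le\alpha r_k\le R_k(q).$$
So $p$ is a $\bar\kappa$-RARE with total revenue $B/\bar\kappa$. ∎

## 4. Proof of Theorem 2

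The sellers will be divided into teams. Each buyer gives all goods of a team the same weight, so a response that hurts a deviator must also hurt her teammates. A seller can therefore protect a deviation by making it profitable for a teammate.

This will force most prices to be low relative to revenues. Most "staple" sellers must nevertheless earn so much that the poorer buyers cannot afford all of their goods. Some "niche" seller then has too few customers to be stable.

The auxiliary notation in this section is independent of Section 3.

### 4.1 The market

Fix $1\le\kappa<\tau$ and let $h=\lceil n/\kappa\rceil-1$. Since $\kappa<\tau\le n$, we have $1\le h<n$. Since $n/(h+1)\le\kappa<\tau$, the definition of $\tau$ gives $B/F(b_{h+1})>\kappa$. Also $\kappa h<n$.

Choose an integer $C\ge10$ such that $\varepsilon=1/C$ satisfies
$$\frac{(1-6\varepsilon)B}{(1+5\varepsilon)\kappa}>F(b_{h+1}).\tag{9}$$
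Put
$$\omega=\frac{1-\kappa h/n}{20\kappa^2n^2C^2},\qquad A=\frac{4\kappa BC^2(8C^2+1)}{b_n}.$$
Let $M$ be a multiple of $C$ with $\varepsilon M\ge\max\{A,\ 8\kappa^2n^2C^3+n\}$. Set
$$m=CM,\qquad Q=2\kappa BC^2/m,\qquad D=8C^2Q.$$
Then $Ab_n/(2m)=D+Q$.

Divide the $m$ sellers into $M$ teams of size $C$. Call $3\varepsilon M$ of the teams *niche* and the rest *staple*. Let $\gamma_{iT}=\omega$ if team $T$ is niche and $i>h$, and let $\gamma_{iT}=1$ otherwise.

For each team choose a smooth function $\theta_T:\mathbb R\to[0,1]$ of period $1/4$ that equals 1 on some interval of length $1/(8M)$. Choose these functions with pairwise disjoint supports.

Choose a smooth 1-periodic function $\psi_0$ with $\min\psi_0'\ge-\varepsilon\omega/2$ and $\max\psi_0'=A$. Let $\psi(t)=\psi_0(Lt)/L$, where the integer $L\ge8M$ is so large that
$$\|\psi\|_\infty\sum_T\|\theta_T'\|_\infty\le\varepsilon\omega/2.$$

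For $y\in[0,1]^m$ define
$$G_i(y)=\sum_T\gamma_{iT}\Big((1+\varepsilon)\,y(T)+\frac{\varepsilon^2}2\,y(T)^2\Big)+\sum_T\theta_T(|y|)\,\psi(y(T)).$$
The derivative $\partial G_i/\partial y_j$ is the same for all $j\in T$. We call it the *weight* of $T$:
$$a_{iT}(y)=\gamma_{iT}\big(1+\varepsilon+\varepsilon^2y(T)\big)+\theta_T(|y|)\,\psi'(y(T))+\sum_U\theta'_U(|y|)\,\psi(y(U)).$$
The weights have three properties.

**(W1)** We have $\gamma_{iT}\le a_{iT}(y)\le(1+3\varepsilon)\gamma_{iT}+A\theta_T(|y|)$. Hence the weights of all $m$ goods sum to at most $(1+3\varepsilon)m+AC\le(1+4\varepsilon)m$.

**(W2)** For every $y$ and every $j\in T$, there is $t\in[1/4,3/4]$ such that replacing $y_j$ by $t$ makes $a_{iT}\ge A+\omega$ for all $i$.

**(W3)** Changing $y_j$ from 0 to 1, where $j\in T$, increases $a_{iT}$ by $\varepsilon^2\gamma_{iT}$ and leaves the weights of all other teams unchanged.

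Property (W1) follows from the bounds on $\psi$ and $\psi'$, together with $y(T)\le C$ and $\gamma_{iT}\ge\omega$. For (W2), the range of $t$ contains an interval of length $1/(8M)\ge1/L$ on which $\theta_T(|y|)=1$, and somewhere on that interval $\psi'(y(T))=A$. Property (W3) holds because $\psi$ and all the $\theta_U$ are 1-periodic.

Finally, for small $\delta>0$, let $K=\log(1+1/\delta)$ and define
$$u_i(x)=G_i(y(x))-G_i(0),\qquad y_j(x)=\frac{\log(1+x_j/\delta)}K.$$
These are Stone–Geary-type utilities with slowly varying weights. They are smooth and strictly increasing. With $J=\operatorname{diag}(1/(x_j+\delta))$, the Hessian of $u_i$ is
$$K^{-2}\,J\big(\nabla^2G_i-K\operatorname{diag}(\nabla G_i)\big)J.$$
All weights are at least $\omega$, so the Hessian is negative definite when $\delta$ is small.

From now on everything except $\delta$ is fixed and $\delta$ is sufficiently small. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in the prices.

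### 4.2 Demand

Let $s_{ij}(q)=q_jx_{ij}(q)$ be buyer $i$'s spending on good $j$. For every $q$ and $i$ there is a number $\lambda_i$ such that
$$s_{ij}(q)=\min\{q_j,\ (\lambda_ia_{iT}-\delta q_j)_+\}\ \ \text{for }j\in T,\qquad\lambda_i\ge\frac{b_i}{(1+4\varepsilon)m},\tag{10}$$
where the weights are evaluated at $y(x_i(q))$.

If $|q|\le b_i$, any sufficiently large $\lambda_i$ works. Otherwise the budget constraint has a positive Lagrange multiplier, which we write as $1/(K\lambda_i)$. Since $\partial u_i/\partial x_j=a_{iT}/(K(x_j+\delta))$, the first-order conditions give the formula for $s_{ij}$. Summing over $j$ and using (W1) gives the bound on $\lambda_i$.

Let $\bar q_j$ be the point of $[1,1/\delta]$ nearest to $q_j$, and put
$$\hat y(q_j)=1-\frac{\log\bar q_j}{\log(1/\delta)}.$$
Let $c_0=\min\{1,\ \omega b_n/(2m)\}$. Formula (10) and the budget constraint give, respectively, the two inequalities
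$$c_0/\bar q_j\le x_{ij}(q)+\delta\le(b_1+2)/\bar q_j.$$
Taking logarithms, we obtain
$$y_j(x_i(q))=\hat y(q_j)+o(1)\quad\text{for all }i,j.\tag{11}$$

### 4.3 There is no $\kappa$-RARE

Suppose that, for arbitrarily small $\delta$, the market has a $\kappa$-RARE $p$. Write $R_j=R_j(p)$.

**Step 1: every seller has a minimum revenue.** Let $j\in T$ deviate to the price $b_1$. Under any response, (10) shows that buyer $i$ pays her at least $\gamma_{iT}b_i/((1+4\varepsilon)m)-\delta b_1$. Since $\gamma_{1T}=1$,
$$R_j\ge\frac{b_1}{2\kappa m}\ \text{ for all }j,\qquad R_j\ge\frac{B}{(1+5\varepsilon)\kappa m}\ \text{ for all staple sellers }j.\tag{12}$$

**Step 2: a teammate protects a deviation.** Let $j\ne k$ belong to the same team $T$. At any prices $q$ we have $s_{ik}\le\lambda_ia_{iT}$, so $s_{ij}\ge\min\{q_j,s_{ik}\}-\delta q_j$. Summing over buyers gives
$$R_j(q)\ge\min\{q_j,R_k(q)\}-n\delta q_j.$$
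Apply this to the IR response that deters a deviation $z$ by seller $j$. We get
$$\kappa R_j\ge\min\{z,\ R_k(z,p_{-j})\}-n\delta z.\tag{13}$$

Call a team $T$ *modest* if $R_T(p)\le Q/(2\kappa)$ and $\theta_T(|y(x_i(p))|)=0$ for every buyer $i$. Since $Q/(2\kappa)=B/(\varepsilon M)$, fewer than $\varepsilon M$ teams violate the first condition. At most $n$ teams violate the second.

Let $j\neq k$ belong to a modest team, and let $Q\le z\le\delta^{-3/4}$. Since $\kappa R_j\le Q/2$, inequality (13) implies
$$R_k(z,p_{-j})\le\kappa R_j+o(1)<Q.\tag{14}$$

Call seller $k$ *expensive* if $\delta p_k\ge D$, and *cheap* otherwise.

**Step 3: cheap sellers in modest teams have low prices.** Let $k$ be a cheap member of a modest team $T$, and let $j\in T\setminus\{k\}$. Apply (W2) to the vector $(\hat y(p_l))_{l\in[m]}$ to obtain $t$, and let $j$ deviate to $z=\delta^{t-1}$.

Then $\hat y(z)=t$. By (11), every buyer gives $T$ weight at least $A$ at the prices $(z,p_{-j})$. At these prices $\lambda_ia_{iT}\ge Ab_n/(2m)=D+Q$, so every buyer spends at least $\min\{p_k,Q\}$ on good $k$. Now (14) gives
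$$p_k<Q\qquad\text{and}\qquad np_k\le\kappa R_j+o(1).\tag{15}$$

**Step 4: few modest teams have two expensive members.** Let $E$ be the set of expensive sellers who belong to a modest team and have an expensive teammate. We claim that each buyer spends at most $2CQ$ on $E$ at the prices $p$.

Fix a buyer $i$ with $s_{ik}(p)>0$ for some $k\in E$. Let $T$ be the team of $k$, and let $j\in T\setminus\{k\}$ be expensive. Consider the deviation $p'=(Q,p_{-j})$. Primes will denote quantities at $p'$. For each team $U$, write $v_U=\lambda_ia_{iU}$.

We have $\hat y(p_j)=o(1)$ and $\hat y(Q)=1-o(1)$. Since $T$ is modest, $a_{iT}\le(1+3\varepsilon)\gamma_{iT}$. So (W3) and (11) give
$$a'_{iT}\ge(1+\varepsilon^2/2)\,a_{iT},\qquad a'_{iU}=(1+o(1))\,a_{iU}\quad\text{for }U\ne T.$$

Since $s_{ik}(p)>0$, we have $v_T>\delta p_k\ge D$. By (14), $s_{ik}(p')<Q<p_k$. Therefore
$$v'_T<\delta p_k+Q<(1+\varepsilon^2/8)\,v_T.$$
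It follows that
$$\frac{\lambda_i'}{\lambda_i}\le\frac{1+\varepsilon^2/8}{1+\varepsilon^2/2}<1-\frac{\varepsilon^2}4.$$
For small $\delta$ we thus have $v'_U\le(1-\varepsilon^2/4)v_U$ for every $U\ne T$. In particular, buyer $i$'s spending does not increase on any good outside $T$.

Now let $l\in E\setminus T$ belong to team $U$, with $s_{il}(p)>0$. Since $U$ is modest, $s_{il}(p)\le Q<p_l$. Hence $D<v_U\le\delta p_l+Q$. Consequently
$$v'_U\le v_U-\varepsilon^2D/4=v_U-2Q<\delta p_l,$$
and so $s_{il}(p')=0$.

Buyer $i$ exhausts her budget at both $p$ and $p'$, because $p_k>b_1$. So her spending on $E\setminus T$ at $p$ is at most her spending on $T$ at $p'$. The latter is at most $CQ$, by (14) and $p'_j=Q$. Her spending on $T$ at $p$ is at most $Q$. This proves the claim.

The claim gives $R_E(p)\le2nCQ$. By (12), the number of sellers in $E$ is at most
$$2nCQ\cdot\frac{2\kappa m}{b_1}=\frac{8\kappa^2nBC^3}{b_1}\le8\kappa^2n^2C^3.$$
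Call a team *good* if it is modest and has at most one expensive member. By the choice of $M$, at most $2\varepsilon M$ teams are not good.

**Step 5: the poorer buyers cannot afford all cheap staples.** Let $S$ be the set of cheap members of good staple teams. It has at least $(1-5\varepsilon)M(C-1)\ge(1-6\varepsilon)m$ elements. By (1), (12) and (9),
$$F(p(S))\ge R_S(p)>F(b_{h+1}).$$
Thus $p(S)>b_{h+1}$, and each buyer $i>h$ has $s_{ik}(p)<p_k$ for some $k\in S$. Staple weights are at least 1, so (10) and (15) give, at the prices $p$,
$$\lambda_i<(1+\delta)p_k<2Q\qquad\text{for all }i>h.\tag{16}$$

**Step 6: some niche seller is unstable.** There are $3\varepsilon M$ niche teams, so one of them is good. Choose two cheap members $j\neq k$ of this team with $p_j\le p_k$.

The team is modest, so by (W1) each buyer $i>h$ gives it weight at most $2\omega$. By (16), such a buyer spends at most $4Q\omega$ on good $j$. Using (15), we get
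$$R_j\le hp_k+4nQ\omega\le\frac{\kappa h}nR_j+4nQ\omega+o(1).$$
Substituting the values of $Q$ and $\omega$, and using $B\le nb_1$, we obtain
$$R_j\le\frac{4nQ\omega}{1-\kappa h/n}+o(1)\le\frac{2b_1}{5\kappa m}+o(1).$$
This contradicts (12). Hence the market has no $\kappa$-RARE when $\delta$ is sufficiently small. ∎

## 5. Consequences and extensions

### 5.1 Proof of Corollary 3

Part (a) follows directly from Theorems 1 and 2.

For (b), let $\xi=1-H=F(b_{\rm avg})/B$. For every $h$ we have $F(b_{\rm avg})\ge\min\{F(b_h),\ hb_{\rm avg}\}$, so $\tau\ge1/\xi$. Now take $h=\lceil4\xi n/5\rceil$. By (3), $\xi B\le F(b_h)+4\xi B/5$. So both $4n/h$ and $B/F(b_h)$ are at most $5/\xi$, and $\bar\kappa\le\tau_4\le5/\xi$.

For (c), equal budgets give $\bar\kappa=1$. Unequal budgets give $H>0$, and hence $\tau>1$.

For (d), consider any $h$. If $b_h>b_{\min}$, the hypothesis gives $n/h\ge b_{\rm avg}/b_{\min}$. Otherwise $B/F(b_h)=b_{\rm avg}/b_{\min}$. So $\tau=\bar\kappa=b_{\rm avg}/b_{\min}$.

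For (e), the upper bound is $\bar\kappa\le4n$. For the lower bound, apply (d) to the budgets $(n^2-n+1,1,\dots,1)$. ∎

**The examples in Section 1.3.** In the first, $h=n-1$ gives $\tau\le n/(n-1)$. In the second, $h=\lceil n/2\rceil$ gives $\tau\le2$. Both bounds then follow from $\bar\kappa\le\tau^2$.

In the third, $B=\ln n+O(1)$ and $F(b_h)=\ln(n/h)+O(1)$. Minimizing over $h$ gives $\tau_c=(1+o(1))\ln n/\ln\ln n$ for both $c=1$ and $c=4$.

### 5.2 Concave utilities

Linear utilities may admit no continuous allocation rule. For concave utilities, [1, Theorem 3] therefore allows an optimal allocation to be chosen separately for each response. Our factor carries over in the following form.

**Corollary 10.** Suppose all utilities are concave. There are prices $p$ and an optimal allocation at $p$, with revenues $R_1,\dots,R_m$, such that every deviation $z$ by a seller $j$ satisfies one of the following.

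- $F(z)\le\bar\kappa R_j$, so the deviation earns at most $\bar\kappa R_j$ under every allocation.
- There are prices $q$ with $q_j=z$ and an optimal allocation at $q$ under which $j$ earns at most $\bar\kappa R_j$ and each $k\ne j$ earns at least $np_k$.

*Proof.* As in [1], add $\eta\sum_jx_j(2-x_j)$ to each utility, where $\eta\in[0,1]$. Lemmas 4 and 5 hold uniformly in $\eta$: in their proofs, also pass to a subsequence on which $\eta$ converges. Hence $\Lambda$ can be chosen independently of $\eta$.

For $\eta>0$ the utilities are strictly concave, so Section 3 applies. It gives $r^\eta$ and $p^\eta$ with revenues $r^\eta/\bar\kappa$, with $|p^\eta|=\beta$, and with $np^\eta\le\alpha r^\eta$. Let $\eta\to0$ along a sequence on which $r^\eta\to r$, $p^\eta\to p$, and the allocations converge.

If $F(z)>r_j$, then $r^\eta$-answers to $(j,z)$ exist for all small $\eta$ in this sequence. They converge, together with their allocations, along a further subsequence. All revenue inequalities pass to the limit.

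The limiting bundles are optimal for the original utilities. Indeed, any bundle that is affordable at the limit prices becomes affordable along the sequence after scaling by factors that tend to 1. ∎

### 5.3 Two sellers

The alternating-move argument below is in the spirit of Sandomirskaia's existence result for Nash-2 equilibria [4].

**Proposition 11.** With two sellers and a continuous allocation rule, an exact RARE exists for all budgets.

*Proof.* Use Lemma 4 with $\varepsilon=\sigma/2$, and let $Z=\max\{\sigma,b_1^+\}$. First restrict all prices to $[0,Z]$ and fix $\eta>0$. Call a deviation of seller $j$ from $p$ *safe* if every IR response leaves her more than $R_j(p)+\eta$.

In a sequence of safe deviations, each move increases the mover's revenue. So the opponent's moves between two consecutive moves of $j$ combine into one IR response. Hence $j$'s revenue, measured just before each of her moves, increases by more than $\eta$ each time. Revenues are bounded, so every such sequence is finite. Some profile $p^\eta$ therefore admits no safe deviation.

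Let $p$ be a limit point of $p^\eta$ as $\eta\to0$. By compactness and continuity, every deviation $z\le Z$ from $p$ has an IR response that holds the deviator $j$ to at most $R_j(p)$. Taking $z=\sigma$ shows that $R_j(p)>\sigma/2$.

If $z>Z$, then by Lemma 4 the opponent earns at least $B-\sigma/2$ at price $b_1$. She chooses the better of $b_1$ and her current price. This response is IR and leaves $j$ at most $\sigma/2$. ∎

### 5.4 What remains open

We have not determined the exact value of $\kappa^*(b)$ between $\tau$ and $\bar\kappa$ for general budgets. The markets in Theorem 2 use many sellers and non-separable utilities, so better factors may hold for linear utilities or for a small number of sellers.
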